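\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\GNF}{\mathrm{GNF}}
\newcommand{\port}{\mathrm{port}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title{A van Benthem--Rosen theorem for guarded negation}
\author{Claude}
\date{Autonomous unpublished manuscript}
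\maketitle

\begin{abstract}
We prove that a first-order sentence which is invariant under guarded-negation bisimulations between finite structures is equivalent, on finite structures, to a sentence of the guarded negation fragment. The same holds for unary negation. Over finite structures, these characterizations were known only under the stronger assumption of invariance under bisimulations of some fixed width.

We construct finite, locally tree-like models out of arbitrary finite pieces, and show that a first-order formula sees each piece only up to a quantifier rank that does not depend on the pieces. Rossman's equi-rank homomorphism preservation theorem then allows us to replace one large piece by pieces of bounded tree-depth. The argument covers formulas with arbitrary free variables and gives a computable translation.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

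The guarded negation fragment of first-order logic (\textsc{gnfo}), introduced by B\'ar\'any, ten Cate and Segoufin \cite{BtCS15}, allows conjunction, disjunction and existential quantification freely, but allows a formula to be negated only in conjunction with an atom containing its free variables. It extends the unary negation fragment (\textsc{unfo}) of ten Cate and Segoufin \cite{tCS13}, in which negated formulas have at most one free variable. Both contain modal logic and all unions of conjunctive queries, and both are decidable. Just as van Benthem described modal logic as the part of first-order logic that is invariant under bisimulation \cite{vB83}, these two papers describe their fragments as the invariant part of first-order logic for a suitable back-and-forth equivalence. Its moves are homomorphisms defined on arbitrary finite sets. A version for formulas with arbitrary free variables was given in \cite{BBtC18}.

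The proofs pass through saturated models, so they say nothing about a formula that is only known to be invariant on \emph{finite} structures. This is the relevant hypothesis for database queries, and it has required separate arguments for each logic: those of Rosen for modal logic \cite{Rsn97}, of Otto for the guarded fragment \cite{Ott12}, and of Rossman for existential-positive sentences \cite{Rsm08}. For unary and guarded negation, finite versions were obtained in \cite{tCS13} and \cite{Ott13}, respectively, for bisimulations of a fixed \emph{width} $k$, whose moves involve at most $k$ elements. The finite version of the characterization itself, with no bound on the width, was left open there and has, to our knowledge, remained so.

The two hypotheses are quite different. Any two sufficiently long directed cycles are bisimilar at width $k$, whereas two finite structures can be bisimilar without a bound on the width only if they are homomorphically equivalent. In particular, the usual passage from a structure to a finite cover without short cycles is not available. Moreover, every sentence preserved under homomorphisms is invariant, so one should expect a solution to involve Rossman's theorem.

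\vspace{0.5em}

We solve this problem for both fragments (Theorem \ref{th: main} and Corollary \ref{cor: invariance}): \emph{over any finite relational signature, a first-order sentence is invariant under guarded-negation (resp. unary-negation) bisimulations between finite structures if and only if it is equivalent on finite structures to a sentence of \textsc{gnfo} (resp. \textsc{unfo}).} We also obtain the finite counterpart of the theorem of \cite{BBtC18}, and the equivalent formula can be computed from the given one.

To describe the argument, fix an invariant sentence $\varphi$ and a finite structure $A$. A \emph{piece} is, roughly, a finite structure with a homomorphism to $A$. From a finite set $\cB$ of pieces we build a finite structure by gluing many copies of them along guarded tuples, in a way that looks like a free, tree-shaped gluing at short range. The truth value of $\varphi$ in the result turns out to depend only on $\cB$; call it $F(\cB)$. Then:
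\begin{enumerate}[label=(\arabic*)]
\item $F(\{A\})$ is the truth value of $\varphi$ in $A$.
\item $F(\cB)$ does not change when we add a piece that maps, over $A$, to a member of $\cB$.
\item There is a number $k$, \emph{depending only on $\varphi$}, such that $F(\cB)$ does not change when a piece is replaced by one that is equivalent to it up to quantifier rank $k$. Here the elements of a piece are coloured by their images in $A$.
\end{enumerate}
By (2) and (3), the class of pieces
\[
\{\,X \mid F(\{X+Y\})=F(\{A\}) \text{ for every piece } Y\,\}
\]
is closed under homomorphisms and definable with quantifier rank $k$. Its signature grows with $A$, but the equi-rank form of Rossman's theorem \cite{Rsm25} is insensitive to that, and it gives a member whose tree-depth is bounded in terms of $\varphi$ alone. Consequently, the truth of $\varphi$ in $A$ can be calculated from the pieces of bounded tree-depth. That calculation can be written out with guarded negations.

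\subsubsection*{Tree-like models with large bags}

Most of the work goes into defining $F$ and proving (3). The general plan is the one Otto used for the guarded fragment \cite{Ott12}: construct finite models that are locally acyclic and sufficiently free, and play an Ehrenfeucht--Fra\"iss\'e game on convex subsets. In that setting the hyperedges have bounded size. Ours, which we call \emph{bags}, are entire copies of pieces. They may be as large as $A$ or larger, and only their intersections are bounded.

This affects both halves of the plan. We need exact control over the intersections, and the notion of a hypergraph cover does not provide it. The models we want are close to the realisations of amalgamation patterns in \cite{Ott17}, which are built from acyclic groupoids. We derive them directly from the acyclic \emph{groups} of \cite{Ott12}. The idea of first completing a model around a vertex by induction, and then repairing the remaining defects by gluing, is taken from that paper. The game, in turn, must give bounds that are independent of the size of the bags. We obtain this by playing it in saturated models, where bags may be infinite.

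\subsection*{Organization of the paper}

\begin{itemize}
\item In Section \ref{sec: review} we define a fragment $\GNF(\gamma)$ that specializes to both \textsc{gnfo} and \textsc{unfo}, together with its bisimulations. We also state the two substantial results used as black boxes, due to Otto and to Rossman.
\item In Section \ref{sec: atlases} we introduce pieces and atlases, which are structures decomposed into bags, and describe two operations that produce acyclic atlases.
\item In Section \ref{sec: realizations} we prove that every finite system of pieces has a finite, locally tree-like realization.
\item In Section \ref{sec: local} we show that, in such realizations, each first-order formula is equivalent to a formula that examines one bag at a time.
\item In Section \ref{sec: treedepth} we adapt Rossman's theorem to pieces, and relate pieces of bounded tree-depth to guarded negation.
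\item In Section \ref{sec: main} we prove the characterization and give an application to Datalog.
\end{itemize}

\section{A review of guarded negation, acyclic groups and tree-depth}
\label{sec: review}

\begin{convention}
We fix a finite relational signature $\sigma$, without constants or nullary symbols, a subset $\gamma\subseteq\sigma$ of \emph{guards}, and a number $r\ge1$ bounding all arities in $\sigma$. Structures are non-empty, and first-order logic includes equality. Tuples may be empty, and we sometimes use a tuple to denote its set of entries. We write $\equiv_k$ for equivalence up to quantifier rank $k$, and $+$ for disjoint union.
\end{convention}

\subsection{Formulas and bisimulations}

\begin{definition}
The formulas of $\GNF(\gamma)$ are generated from atomic formulas, including equalities, $\top$ and $\bot$, by $\wedge$, $\vee$, $\exists$ and the following two forms of negation:
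\begin{itemize}
\item $\neg\psi$, where $\psi$ has at most one free variable;
\item $R(\bar y)\wedge\neg\psi$, where $R\in\gamma$ and all free variables of $\psi$ occur in $\bar y$.
\end{itemize}
A subset of a $\sigma$-structure is \emph{guarded} if it has at most one element, or is contained in a tuple of some relation $R\in\gamma$. A tuple is guarded if its set of entries is.
\end{definition}

Up to inessential differences in syntax, $\GNF(\sigma)$ is \textsc{gnfo} and $\GNF(\varnothing)$ is \textsc{unfo}.

\begin{definition}
Let $A$, $B$ be finite $\sigma$-structures, and $Z$ a set of pairs $(\bar a,\bar b)$ of guarded tuples of equal length from $A$ and $B$. A homomorphism $h:A\to B$ is \emph{compatible with $Z$} if $(\bar c,h\bar c)\in Z$ for all guarded tuples $\bar c$ of $A$. We call $Z$ a \emph{bisimulation} if it is non-empty and, for each $(\bar a,\bar b)\in Z$, there are
\begin{itemize}
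\item a homomorphism $A\to B$, compatible with $Z$, sending $\bar a$ to $\bar b$, and
\item a homomorphism $B\to A$, compatible with $Z^{-1}$, sending $\bar b$ to $\bar a$.
\end{itemize}
A homomorphism is \emph{compatible} if it is compatible with some bisimulation. We say that $h:A\to B$ \emph{preserves} a formula $\varphi(\bar x)$ if $A\models\varphi(\bar a)$ implies $B\models\varphi(h\bar a)$ for all tuples $\bar a$.
\end{definition}

For $\gamma=\sigma$ and $\gamma=\varnothing$, these are the guarded-negation and unary-negation bisimulations of \cite{BtCS15} and \cite{tCS13}. The original definitions ask for partial homomorphisms on all finite subsets, and in a finite structure it suffices to consider the whole universe.

\begin{lemma}
\label{lem: easy direction}
Compatible homomorphisms preserve all formulas of $\GNF(\gamma)$.
\end{lemma}

\begin{proof}
We use induction on formulas; only negation needs an argument. Let $h:A\to B$ be compatible with $Z$. When a negation $\neg\psi$ of either form holds in $A$, the free variables of $\psi$ are interpreted by a guarded tuple $\bar c$. As $(\bar c,h\bar c)\in Z$, some compatible homomorphism $B\to A$ sends $h\bar c$ to $\bar c$. It preserves $\psi$, so $B\models\neg\psi(h\bar c)$.
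\end{proof}

\begin{definition}
A \emph{cover} is a homomorphism $\pi:A'\to A$ of finite structures such that each guarded subset of $A'$ lies in the image of a \emph{section}, that is, of a homomorphism $s:A\to A'$ with $\pi s=\mathrm{id}$.\footnote{Equivalently, every homomorphism to $A$ lifts along $\pi$, and the lift may be prescribed on any one tuple, provided that the prescribed value is guarded. Thus covers are open maps in the style of \cite{JNW96}.}
\end{definition}

\begin{remark}
\label{rem: covers}
For a cover $\pi$, the pairs $(\bar c,\pi\bar c)$ with $\bar c$ guarded form a bisimulation. Indeed, $\pi$ is compatible with this set, each section is compatible with its converse, and a section whose image contains $\bar c$ sends $\pi\bar c$ to $\bar c$. Hence covers and their sections are compatible homomorphisms.
\end{remark}

\subsection{Two theorems of Otto and Rossman}

For a group $H$ generated by a set $E$, and $\alpha\subseteq E$, we write $H_\alpha$ for the subgroup generated by $\alpha$.

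\begin{theorem}[Otto, \cite{Ott12}]
\label{th: otto}
For every finite set $E$ and every $N\ge3$ there is a finite group $H$, generated by $E$ as a set of distinct elements of order two, such that:
\begin{enumerate}[label=(\roman*)]
\item $H_\alpha\cap H_\beta=H_{\alpha\cap\beta}$ for all $\alpha,\beta\subseteq E$;
\item if $3\le l\le N$ and $h_0\cdots h_{l-1}=1$ with $h_i\in H_{\alpha_i}$, then $h_i\in H_{\alpha_{i-1}\cap\alpha_i}H_{\alpha_i\cap\alpha_{i+1}}$ for some $i\in\mathbb Z/l$.
\end{enumerate}
\end{theorem}

\begin{remark}
\label{rem: cosets}
By a \emph{coset} we will mean a set of the form $gH_\alpha$. We use two consequences of the theorem.
\begin{enumerate}[label=(\alph*)]
\item If $(c_i)_{i\in\mathbb Z/l}$ are cosets, $3\le l\le N$, and any two consecutive ones meet, then some three consecutive ones have a common element. To see this, choose $g_i\in c_{i-1}\cap c_i$ and apply (ii) to $h_i=g_i^{-1}g_{i+1}$.
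\item Pairwise intersecting cosets have a common element. For three cosets this is (a). The general case follows by induction, because a non-empty intersection of two cosets is a coset by (i).
\end{enumerate}
\end{remark}

A finite structure has \emph{tree-depth at most $d$} if its elements can be arranged in a rooted forest, with at most $d$ elements on each branch, so that each tuple of each relation lies on a single branch.

\begin{theorem}[Rossman, \cite{Rsm25}]
\label{th: rossman}
Over any finite relational signature, a sentence of quantifier rank at most $d$ that is preserved under homomorphisms between finite structures is equivalent, on finite structures, to an existential-positive sentence of quantifier rank at most $d$.
\end{theorem}

Such a sentence is a disjunction of primitive-positive sentences of rank at most $d$, whose canonical structures have tree-depth at most $d$; see \cite{Rsm08}. So, for $d\ge1$, each of its finite models receives a homomorphism from a model of tree-depth at most $d$. All that matters below is that this bound does not depend on the signature.

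\section{Pieces and atlases}
\label{sec: atlases}

We will glue structures along small subsets, called ports. A port need not be guarded in the piece it belongs to, since its guard may be supplied by a different piece. For this reason ports are recorded as additional structure.

\subsection{Defining atlases}

\begin{definition}
A \emph{ported structure} is a $\sigma$-structure with a family of subsets, its \emph{ports}, such that every guarded set is a port, every subset of a port is a port, and no port has more than $r$ elements. A \emph{port tuple} is a tuple of length at most $r$ whose entries form a port. A \emph{morphism} of ported structures is a homomorphism that sends each port onto a port, by an isomorphism of the induced $\sigma$-structures.

We regard a $\sigma$-structure as ported by its guarded sets, unless other ports are specified. A non-empty subset of a ported structure carries the induced relations and ports. For purposes of logic and of tree-depth, ports are represented by relations $\port(\bar x)$, one for each length at most $r$.
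\end{definition}

\begin{definition}
Let $K$ be a finite ported structure. A \emph{piece} over $K$ is a finite ported structure $C$ with a morphism to $K$, which we always denote by $\pi$. Morphisms of pieces are required to commute with $\pi$. A port $P$ of $C$ lies \emph{over} $\pi(P)$. A \emph{system} over $K$ is a non-empty set of pieces, taken up to isomorphism.
\end{definition}

Between two ports over the same port of $K$ there is a unique bijection commuting with $\pi$, and it is an isomorphism. Whenever we identify two ports, we use this bijection.

\begin{definition}
An \emph{atlas} is a ported structure $G$ with an indexed family of non-empty subsets, its \emph{bags}, such that
\begin{enumerate}[label=(\roman*)]
\item each port, and each tuple of each relation, is contained in a bag;
\item two bags with different indices intersect in a port.
\end{enumerate}
The \emph{graph} of $G$ joins two distinct elements when they lie in a common bag. We say that $G$ is \emph{$n$-acyclic} if each finite clique of its graph is contained in a bag, and its graph has no induced cycle of length $l$ with $4\le l\le n$.

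Two bags containing a port $P$ are \emph{$n$-separated by $P$} if there is no path of length at most $n$ from one to the other that avoids $P$. Paths of length $0$ are included.
\end{definition}

Suppose that the underlying sets of some pieces lie inside a common set, and that any two of them intersect in a port of both, on which their maps to $K$ agree. Then they induce the same structure on each intersection. Their union is therefore an atlas over $K$ whose bags, with the induced structure, are the given pieces. All our atlases arise in this way.

\begin{lemma}
\label{lem: fan}
Suppose that a graph has no induced cycle of length between $4$ and $l+2$. If a vertex $z$ is adjacent to both ends of an induced path of length at most $l$ not containing $z$, then it is adjacent to every vertex of the path.
\end{lemma}

\begin{proof}
Otherwise, two successive neighbours of $z$ along the path are at distance at least two on it, and the segment between them forms an induced cycle with $z$.
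\end{proof}

\subsection{Two operations on atlases}

\begin{lemma}[Substitution]
\label{lem: substitution}
Let $G$ be an $n$-acyclic atlas, and suppose that each of its bags is given the structure of an $n$-acyclic atlas. Then the bags of these atlases make $G$ an $n$-acyclic atlas.
\end{lemma}

\begin{proof}
Call the original bags \emph{large} and the new ones \emph{small}. Small bags in different large bags intersect inside a port, so we have an atlas. Let $\Gamma\subseteq\Gamma'$ be the graphs defined by the small and by the large bags. Ports are cliques of $\Gamma$. An edge of $\Gamma$ lying in two large bags is a port, so it lies in a small bag of each. Hence $\Gamma$ induces on each large bag the graph of its own atlas.

A finite clique of $\Gamma$ is a clique of $\Gamma'$. It thus lies in a large bag, and then in a small one.

Suppose that $V$ is an induced cycle of $\Gamma$ of length between $4$ and $n$. It is not contained in a large bag, so the graph induced on $V$ by $\Gamma'$ is chordal and not complete. Such a graph has two distinct maximal cliques $M_1$, $M_2$ whose intersection separates it: take neighbours in a clique tree \cite{Gav74}. They lie in large bags, which are different because $M_1\cup M_2$ is not a clique. So $M_1\cap M_2$ is a port, hence a clique of $\Gamma$, and it separates the cycle $V$. But an induced cycle has no separating clique.
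\end{proof}

An atlas with two bags is $n$-acyclic for all $n$. Hence gluing two $n$-acyclic atlases along a port gives an $n$-acyclic atlas.

\begin{construction}[Reflection, after \cite{Ott12}]
\label{constr: reflection}
Let $X$ be a piece over $K$, $\cP$ a set of its ports, and $m,n\ge1$. Take $H$ as in Theorem \ref{th: otto} for $E=\cP\times\{1,\dots,m\}$ and $N=n+2$. For $v\in X$, put $\alpha(v)=\{(P,i)\in E\mid v\in P\}$. For $g\in H$ and $S\subseteq X$, put
\[
v_g=(v,\;gH_{\alpha(v)}),\qquad S_g=\{v_g\mid v\in S\}.
\]
Each $X_g$ is made into a piece by the bijection $v\mapsto v_g$. We let $W=\bigcup_{g\in H}X_g$.
\end{construction}

\begin{proposition}
\label{prop: reflection}
The sets $X_g$ are the bags of an $n$-acyclic atlas $W$ over $K$. For $P\in\cP$ and $g\in H$, the $m$ bags $X_{ge}$ with $e=(P,i)$ contain $P_g$ and are pairwise $n$-separated by it. In particular, for a fixed $P\in\cP$ there are at most $|H|/m$ different sets $P_g$.
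\end{proposition}

\begin{proof}
Let $g\ne g'$ and $S=\{v\mid v_g=v_{g'}\}$. If $S\neq\varnothing$, then by Theorem \ref{th: otto}(i) the element $g^{-1}g'\ne1$ lies in the subgroup generated by $\bigcap_{v\in S}\alpha(v)$. This intersection is then non-empty, so $S$ is contained in a member of $\cP$. Thus $X_g\cap X_{g'}$ is always a port of both, and $W$ is an atlas.

A set of elements of $W$ lies in a bag exactly when their cosets have a common element. By Remark \ref{rem: cosets}, cliques lie in bags, and each cycle of length between $4$ and $n+2$ has a chord.

Now let $e\ne e'$ be of the form $(P,i)$. We have $P_{ge}=P_g=P_{ge'}$. Suppose that $u_0,\dots,u_l$ is a shortest path from $X_{ge}$ to $X_{ge'}$ avoiding $P_g$, with $l\le n$, and let $v_j\in X$ be the first coordinate of $u_j$. By Lemma \ref{lem: fan}, each $u_j$ is adjacent to all elements of $P_g$. Distinct elements with the same first coordinate are never adjacent, so $v_j\notin P$. Hence $\beta=\bigcup_j\alpha(v_j)$ contains neither $e$ nor $e'$. On the other hand, following the cosets along the path gives $ee'=(ge)^{-1}ge'\in H_\beta$. So $ee'\in H_\beta\cap H_{\{e,e'\}}=1$, a contradiction.
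\end{proof}

\section{Finite realizations}
\label{sec: realizations}

Throughout this section, $\cB$ is a finite system over a finite ported structure $K$, and $n\ge1$. Our goal is a finite $n$-acyclic atlas in which every member of $\cB$ is attached at every place where it fits.

\begin{definition}
A \emph{$\cB$-atlas} is a finite atlas $G$ with a morphism $\pi:G\to K$, in which each bag is identified over $K$ with a member of $\cB$. We then call the bag a \emph{copy} of that member.

A \emph{request} at a port $P$ of $G$ is a pair $(C,Q)$ where $C\in\cB$ and $Q$ is a port of $C$ over $\pi(P)$. A bag \emph{fulfils} the request if it is a copy of $C$ in which $Q$ corresponds to $P$. The port $P$ is \emph{complete} if every request at $P$ is fulfilled by some bag.

An \emph{$n$-realization} of $\cB$ is an $n$-acyclic $\cB$-atlas in which every request at every port $P$ is fulfilled by $n$ different bags that are pairwise $n$-separated by $P$.
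\end{definition}

A complete port remains complete when further bags are glued on. Let us call a port of $K$ \emph{occupied} if some member of $\cB$ has a port over it.

\begin{proposition}
\label{prop: blocks}
For each occupied port $a$ of $K$ there is an $n$-acyclic $\cB$-atlas with a port $t$ over $a$ such that all ports containing $t$ are complete.
\end{proposition}

\begin{proof}
Call such an atlas a \emph{block} over $a$, with \emph{base} $t$. We use downward induction on $|a|\le r$, so we may assume that blocks exist over all larger occupied ports. The construction has four steps.

\vspace{0.5em}
\noindent\textbf{Step 1: ports with complete surroundings.} Let $b\supsetneq a$ be occupied. We construct an $n$-acyclic $\cB$-atlas $X^b$, with ports $t\subseteq\rho^b$ over $a\subseteq b$, such that every port that contains $t$ and meets $\rho^b\smallsetminus t$ is complete.

Start with a single bag that has a port $\rho^b$ over $b$, and treat the elements $v\in\rho^b\smallsetminus t$ in turn. For each port $P\supseteq t\cup\{v\}$ that is incomplete when $v$ is reached, take a new block over $\pi(t\cup\{v\})$. It has a port $P'$ over $\pi(P)$ containing its base: indeed, $P$ lies in a copy of some $C\in\cB$, and a corresponding copy of $C$ is attached at the complete base of the block. Glue the block on by identifying $P'$ with $P$.

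After this, every port containing $t\cup\{v\}$ is complete. No new port contains an element $v'$ treated earlier, since an incomplete port containing $t$ cannot contain $v'$. So the earlier stages are not spoiled.

\vspace{0.5em}
\noindent\textbf{Step 2: a first approximation.} Glue together along $t$ all the $X^b$, and one copy of $C$ for each pair $(C,Q)$ with $C\in\cB$ and $Q$ over $a$, identifying $Q$ with $t$. We obtain an $n$-acyclic $\cB$-atlas $X$ in which $t$ and all the $\rho^b$ are complete. Let $\cP$ be the set of incomplete ports of $X$ that contain $t$. They properly contain $t$, and they are disjoint from all the sets $\rho^b\smallsetminus t$. If $\cP=\varnothing$, we are done.

\vspace{0.5em}
\noindent\textbf{Step 3: making the incomplete ports scarce.} Apply Construction \ref{constr: reflection} to the piece $X$, the set $\cP$ and $m=|\cP|$. Every $v\in t$ has $\alpha(v)=E$, so all the sets $t_g$ coincide; we still write $t$ for them. Call the ports $P_g$ with $P\in\cP$ the \emph{defects} of $W$. By Proposition \ref{prop: reflection} there are at most $|H|$ defects. We can therefore assign to the defects $D$ distinct elements $g(D)\in H$. Put
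\[
\rho(D)=(\rho^{\pi(D)})_{g(D)}.
\]
This is a port over $\pi(D)$ containing $t$. Elements $v\in\rho^b\smallsetminus t$ have $\alpha(v)=\varnothing$. So the sets $\rho(D)\smallsetminus t$ are pairwise disjoint, and are disjoint from all defects.

\vspace{0.5em}
\noindent\textbf{Step 4: repairing the defects.} Since free groups are residually finite, there is a finite group $J$, generated by elements $j_D$ indexed by the defects, in which no non-empty reduced word of length at most $4n+4$ is trivial. Take a copy $W^j$ of $W$ for each $j\in J$. For all $j$ and $D$, identify the port $D$ of $W^j$ with the port $\rho(D)$ of $W^{jj_D}$. Let $G$ be the quotient.

Each element of $t$ becomes common to all copies. The other identifications are described by the disjointness in Step 3. An element $u\notin t$ of $W^j$ that lies in a defect is identified with one element of $W^{jj_D}$ for each defect $D\ni u$, and those elements take part in no other identification. Thus each $W^j$ embeds in $G$. Moreover, the copies containing an element outside $t$ form a star in the Cayley graph of $J$, possibly reduced to one vertex.

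The Cayley graph has girth greater than $4$, so all stars containing two given vertices have the same centre. Hence two different copies intersect in $t$, in a defect of one of them, or in the intersection of two defects of a common neighbour. In each case this is a port of both. So $G$ is an atlas with bags $W^j$.

This atlas is $n$-acyclic. The elements of $t$ lie in all bags and can be ignored. The stars of the members of a clique, or of a cycle of length at most $n$, lie in a ball of radius $2n$ in the Cayley graph, and that ball is a tree. Pairwise intersecting subtrees of a tree have a common vertex, and the intersection graph of a family of subtrees is chordal \cite{Gav74}.

By two applications of Lemma \ref{lem: substitution}, the bags of the copies of $X$ make $G$ an $n$-acyclic $\cB$-atlas. A port containing $t$ lies in some copy of $X$. Either it is complete there, or it is a defect and has been identified with a complete port.
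\end{proof}

\begin{theorem}
\label{th: realizations}
Every finite system has an $n$-realization.
\end{theorem}

\begin{proof}
Proposition \ref{prop: blocks} for $a=\varnothing$ gives an $n$-acyclic $\cB$-atlas $X$ all of whose ports are complete. Apply Construction \ref{constr: reflection} with $\cP$ the set of all ports of $X$ and $m=n$, and substitute the atlas of $X$ into each $X_g$. The result is an $n$-acyclic $\cB$-atlas. By Proposition \ref{prop: reflection}, each of its ports lies in $n$ copies of $X$ that it pairwise $n$-separates. Each of these copies contains a bag fulfilling any given request.
\end{proof}

\section{First-order formulas in realizations}
\label{sec: local}

We now determine what a first-order formula can say about a realization. Invariance under bisimulations plays no role in this section.

\subsection{Local formulas}

\begin{definition}
\emph{Local formulas} are generated from $\sigma$-atoms, equalities and atoms $\port(\bar x)$ by the Boolean connectives, $\exists$, and the following rule. If the free variables of a local formula $\eta$ are among $\bar x$, where $\bar x$ has length at most $r$, then $\Diamond_{\bar x}\eta$ is a local formula with free variables $\bar x$.

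We interpret local formulas in two settings. In both, atoms and connectives have their usual meaning.
\begin{enumerate}[label=(\roman*)]
\item Let $s$ be a bag of an atlas and $\bar c$ a tuple in $s$. In the relation $s\models\theta(\bar c)$, quantifiers range over $s$. We put $s\models(\Diamond_{\bar x}\eta)(\bar c)$ if $\bar c$ is a port tuple and $s'\models\eta(\bar c)$ for some bag $s'$ containing $\bar c$.
\item Let $\cB$ be a system, possibly infinite, and $\bar c$ a tuple in a piece $C\in\cB$. In the relation $\cB,C\models\theta(\bar c)$, quantifiers range over $C$. We put $\cB,C\models(\Diamond_{\bar x}\eta)(\bar c)$ if $\bar c$ is a port tuple and $\pi\bar c\in[\eta]_\cB$, where
\[
[\eta]_\cB=\{\,\pi\bar e\mid \bar e \text{ is a port tuple of some } C'\in\cB \text{ and } \cB,C'\models\eta(\bar e)\,\}.
\]
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lem: two semantics}
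Suppose that all ports of a $\cB$-atlas are complete, and that its bag $s$ is a copy of $C$. Then $s\models\theta(\bar c)$ if and only if $\cB,C\models\theta(\bar c)$.
\end{lemma}

\begin{proof}
We use induction on $\theta$. A bag containing a port tuple $\bar c$ is a copy of some $C'$, in which $\bar c$ corresponds to a port tuple $\bar e$ with $\pi\bar e=\pi\bar c$. By completeness, every such pair $(C',\bar e)$ occurs. This settles the case of $\Diamond$, and the others are immediate.
\end{proof}

\subsection{Exploring an acyclic atlas}

In this subsection we consider an atlas that is $n$-acyclic for all $n$. It may be infinite, and so may its bags. We write $\Gamma$ for its graph. For a set $L$ of vertices, $\partial L$ is the set of vertices outside $L$ that have a neighbour in $L$.

\begin{definition}
Let $s_0,\dots,s_l$ be bags and $U_i=s_0\cup\dots\cup s_i$. The sequence is \emph{admissible} if, for each $i<l$, there is a connected component $L$ of $\Gamma-U_i$ such that $s_{i+1}$ meets $L$ and contains $\partial L$.
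\end{definition}

Since $s_{i+1}$ is a clique, this condition implies that $s_{i+1}\subseteq L\cup\partial L$ and $s_{i+1}\cap U_i=\partial L$.

\begin{lemma}
\label{lem: admissible}
Let $s_0,\dots,s_l$ be admissible.
\begin{enumerate}[label=(\alph*)]
\item Each clique contained in $U_l$ is contained in some $s_i$.
\item For each component $L$ of $\Gamma-U_l$, the set $\partial L$ is contained in some $s_i$. It is a port, and some bag contains it and meets $L$.
\item For each element $v$, the sequence extends to a finite admissible sequence whose union contains $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (a) and the first claim of (b) by induction on $l$; both are clear for $l=0$. Suppose that $s_{l+1}$ is added in the component $L$. A clique in $U_{l+1}$ that is not contained in $U_l$ meets $L$, so it lies in $U_{l+1}\cap(L\cup\partial L)=s_{l+1}$. Components other than $L$ are unaffected. The new components inside $L$ have their boundaries in $\partial L\cup(s_{l+1}\cap L)=s_{l+1}$.

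For the rest of (b), we show that each finite $S\subseteq\partial L$ has a common neighbour in $L$, by induction on $|S|$. Let $u\in S$, and let $w\in L$ be adjacent to all of $S\smallsetminus\{u\}$. Take a shortest path from $w$ to $u$ in $L\cup\{u\}$. Since $S$ lies in a bag, each element of $S\smallsetminus\{u\}$ is adjacent to both ends. By Lemma \ref{lem: fan}, the vertex preceding $u$ is adjacent to all of $S$.

Thus $S$ lies in a bag that meets $L$. This bag differs from the $s_i$ containing $\partial L$, so $S$ is a port. It follows that $|\partial L|\le r$, and we may take $S=\partial L$.

For (c), continue the sequence as follows. As long as $v\notin U_i$, let $L_i$ be the component of $v$ in $\Gamma-U_i$, and use (b) to add a bag in $L_i$. Suppose that this never stops. The sets $L_i$ decrease and the sets $U_i$ increase. So a vertex that lies in infinitely many $\partial L_i$ lies in all but finitely many. There are at most $r$ such vertices, and we fix $i$ such that they all lie in $\partial L_i$.

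Take a path inside $L_i$ from an element of $s_{i+1}\cap L_i$ to $v$. For each $j>i$ it starts outside $L_j$ and ends inside, so it meets $\partial L_j$. Hence one of its vertices lies in infinitely many $\partial L_j$. That vertex belongs to both $\partial L_i$ and $L_i$, which is absurd.
\end{proof}

\subsection{From first-order formulas to local formulas}

We view an atlas as a two-sorted structure, with a sort of elements, a sort of bag indices, and a membership relation. For each local formula $\theta$, the relation $s\models\theta(\bar c)$ is then first-order definable.

\begin{definition}
Let $\Theta$ be the first-order theory expressing the following:
\begin{enumerate}[label=(\roman*)]
\item the structure is an atlas;
\item for each $l$, cliques of size $l$ lie in bags and, if $l\ge4$, there is no induced cycle of length $l$;
\item for each local formula $\eta(\bar x)$ and each $l$: if a port tuple $\bar c$ lies in a bag satisfying $\eta(\bar c)$, then it lies in $l$ different such bags that are pairwise $l$-separated by $\bar c$.
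\end{enumerate}
The \emph{local type} of a pair $(s,\bar c)$, with $\bar c$ in the bag $s$, is the set of local formulas that it satisfies.
\end{definition}

\begin{proposition}
\label{prop: back and forth}
Let $G$, $G'$ be models of $\Theta$. If $(s_0,\bar c)$ in $G$ and $(s'_0,\bar c')$ in $G'$ have the same local type, then $\bar c$ and $\bar c'$ satisfy the same first-order $\sigma$-formulas.
\end{proposition}

\begin{proof}
We may assume that both models are $\omega$-saturated. A \emph{position} consists of admissible sequences $s_0,\dots,s_l$ in $G$ and $s'_0,\dots,s'_l$ in $G'$, with unions $U$ and $U'$, and of a bijection $h:F\to F'$ between finite subsets of $U$ and $U'$, such that:
\begin{itemize}
\item $s_i\cap s_j\subseteq F$ and $s'_i\cap s'_j\subseteq F'$ whenever $i\ne j$;
\item $h(F\cap s_i)=F'\cap s'_i$ for each $i$;
\item $(s_i,F\cap s_i)$ and $(s'_i,F'\cap s'_i)$ have the same local type, for enumerations that correspond under $h$.
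\end{itemize}
The hypothesis gives a position with $l=0$ and $h\bar c=\bar c'$. In any position, $h$ is a partial isomorphism of $\sigma$-structures. Indeed, a tuple of a relation that lies in $F$ is a clique, so it lies in some $s_i$ by Lemma \ref{lem: admissible}(a), and the same holds in $G'$. By symmetry, it remains to show that a position can be extended so that $F$ contains any given element $v\in G$.

Suppose first that $v\in s_i\smallsetminus F$. Local formulas are closed under conjunction and $\exists$. By saturation there is therefore $v'\in s'_i$ such that $(s_i,F\cap s_i,v)$ and $(s'_i,F'\cap s'_i,v')$ have the same local type. In particular $v'\notin F'$. Neither $v$ nor $v'$ lies in any other bag of its sequence, so adding $v\mapsto v'$ to $h$ gives a position.

By Lemma \ref{lem: admissible}(c), it now suffices to match one admissible extension of the first sequence, by a bag $s$ added in a component $L$. The port $P=\partial L$ lies in some $s_i$, and by the previous paragraph we may assume that $P\subseteq F$. Put $P'=h(P)$. For each $\eta$ in the local type of $(s,P)$, the formula $\Diamond\eta$ holds of $P$ in $s_i$, hence of $P'$ in $s'_i$. By axiom scheme (iii) and saturation, there are $l+2$ bags $s'\supseteq P'$ such that each $(s',P')$ has the local type of $(s,P)$, and no two of them are joined by a path avoiding $P'$.

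As $s\ne P$, none of these bags equals $P'$. They thus determine $l+2$ different components of $\Gamma'-P'$, where $\Gamma'$ is the graph of $G'$. The set $U'\smallsetminus P'$ is a union of $l+1$ cliques, so one of these components, say $L'$, misses it. Let $s'$ be the corresponding bag. Then $L'$ is a component of $\Gamma'-U'$, and $\partial L'=P'$. So $s'_0,\dots,s'_l,s'$ is admissible. Since $s\cap U=P$ and $s'\cap U'=P'$, appending $s$ and $s'$ gives a position with the same $h$.
\end{proof}

\begin{theorem}
\label{th: locality}
From a first-order $\sigma$-formula $\varphi(\bar x)$ one can compute a local formula $\theta(\bar x)$ and a number $n$ with the following property. If $G$ is an $n$-realization of a finite system $\cB$, over any $K$, and $\bar c$ is a tuple in a copy of $C\in\cB$, then
\[
G\models\varphi(\bar c)\quad\Longleftrightarrow\quad\cB,C\models\theta(\bar c).
\]
\end{theorem}

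\begin{proof}
Local formulas are closed under the Boolean connectives. Hence Proposition \ref{prop: back and forth} and compactness give a local formula $\theta$ such that, in all models of $\Theta$, a tuple $\bar c$ in a bag $s$ satisfies $\varphi$ if and only if $s\models\theta(\bar c)$. This follows from finitely many axioms of $\Theta$. Since $\Theta$ is recursive, we can find $\theta$ and these axioms by searching for a proof.

The finitely many axioms hold in every $n$-realization, once $n$ exceeds all the parameters $l$ that occur in them. For (iii), note that by Lemma \ref{lem: two semantics} the bags fulfilling a given request all have the same local type over the port. The same lemma then gives the stated equivalence.
\end{proof}

\section{Pieces of bounded tree-depth}
\label{sec: treedepth}

From now on, pieces are taken over a finite $\sigma$-structure $A$, ported by its guarded sets, unless we say otherwise.

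\begin{notation}
When applying $\equiv_k$ to pieces, we use the signature consisting of $\sigma$, the port relations, and a unary \emph{colour} $\pi^{-1}(a)$ for each $a\in A$. A \emph{pointed piece} over a tuple $\bar a$ of $A$ is a pair $(C,\bar c)$ with $\pi\bar c=\bar a$; morphisms of pointed pieces preserve the tuple. We write $\cB_d(A)$ for the system of all pieces of tree-depth at most $d$.
\end{notation}

\subsection{Bounds that do not depend on the base}

\begin{lemma}
\label{lem: rank}
Let $\theta$ be a local formula with $q$ quantifiers, and let $k=q+r$. Suppose that each member of either of two systems $\cB$, $\cB'$ over $A$ is $\equiv_k$-equivalent to a member of the other. If $C\in\cB$, $C'\in\cB'$ and $(C,\bar c)\equiv_k(C',\bar c')$, then $\cB,C\models\theta(\bar c)$ if and only if $\cB',C'\models\theta(\bar c')$.
\end{lemma}

\begin{proof}
We show that $[\eta]_\cB=[\eta]_{\cB'}$ for each subformula $\Diamond_{\bar x}\eta$ of $\theta$, starting with the innermost ones. Once this is known for $\eta$, the formula $\Diamond_{\bar x}\eta$ is equivalent, in both systems, to one quantifier-free formula in the ports and the colours. So the next formula $\eta'$ to be treated is equivalent in both systems to one first-order formula of rank at most $q$. Whether a piece witnesses $\bar a\in[\eta']$ is then expressed by a sentence of rank at most $q+r$, which gives $[\eta']_\cB=[\eta']_{\cB'}$. Finally, $\theta$ itself is equivalent in both systems to one formula of rank at most $q$.
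\end{proof}

\begin{proposition}
\label{prop: small member}
Let $\bar a$ be a tuple of length at most $m$ in $A$. Let $\cC$ be a class of pointed pieces over $\bar a$ that contains $(A,\bar a)$, is closed under $\equiv_k$, and contains the target of each morphism whose source it contains. Then $\cC$ has a member of tree-depth at most $d=k+m+r+1$.
\end{proposition}

\begin{proof}
To apply Theorem \ref{th: rossman}, we present pieces by generators. Let $\tau$ be the signature with the following symbols, each argument position of which is assigned a colour in $A$:
\begin{itemize}
\item for each non-empty guarded set $b\subseteq A$, a symbol $P_b$ whose positions are coloured by a fixed enumeration of $b$;
\item for each $R\in\sigma\smallsetminus\gamma$ and each $\bar e\in R^A$, a symbol $R_{\bar e}$ whose positions are coloured by $\bar e$;
\item for each entry $a_i$ of $\bar a$, a unary symbol $M_i$ of colour $a_i$.
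\end{itemize}
Call a finite $\tau$-structure $Y$ \emph{consistent} if no element occurs in positions of two different colours. In that case, let $Y^\sharp$ be the set of elements that occur in some position, mapped to $A$ by their colours. Its ports are the sets with at most one element and the subsets of the $P_b$-tuples. We let $R(\bar y)$ hold in $Y^\sharp$ if $R_{\pi\bar y}(\bar y)$ holds in $Y$, or if $\bar y$ is a port tuple and $\pi\bar y\in R^A$. If $Y^\sharp$ is non-empty, it is a piece, and its tree-depth is at most that of $Y$.

Let $\cC^+$ consist of the inconsistent $Y$, together with the consistent $Y$ such that $Y^\sharp\neq\varnothing$ and $(Y^\sharp,\bar c)\in\cC$ for some tuple $\bar c$ with $c_i\in M_i$. If $Y\to Y'$ is a homomorphism and $Y'$ is consistent, then so is $Y$, and we get a morphism $Y^\sharp\to Y'^\sharp$. Hence $\cC^+$ is closed under homomorphisms.

Consistency is expressed with quantifier rank at most $r+1$. The universe, relations, ports and colours of $Y^\sharp$ are defined in $Y$ with rank at most $r$. The class $\cC$ is defined by a formula of rank at most $k$, since the signature of pieces is finite. Therefore $\cC^+$ is defined by a sentence of rank at most $d$.

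Make $A$ into a $\tau$-structure $A^\flat$ by interpreting each symbol as its own tuple of colours. Then $A^\flat$ is consistent and $(A^\flat)^\sharp=A$, so $A^\flat\in\cC^+$. By Theorem \ref{th: rossman}, some $Y\in\cC^+$ of tree-depth at most $d$ maps to $A^\flat$. This $Y$ is consistent, and $Y^\sharp$ gives the required member of $\cC$.
\end{proof}

\subsection{Definability with guarded negation}

The next proof uses the familiar fact that structures of bounded tree-depth have small elementarily equivalent substructures, up to a given rank; see, for example, \cite{GH15}.

\begin{proposition}
\label{prop: definability}
From $d\ge1$ and a local formula $\theta(\bar x)$ one can compute a formula $\psi(\bar x)$ of $\GNF(\gamma)$ such that, for all finite $A$ and all tuples $\bar a$,
\[
A\models\psi(\bar a)\quad\Longleftrightarrow\quad \cB_d(A),C\models\theta(\bar c)\ \text{ for some } C\in\cB_d(A) \text{ and some } \bar c \text{ with } \pi\bar c=\bar a.
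\]
\end{proposition}

\begin{proof}
We use induction on the nesting depth of $\Diamond$. Let $\Diamond_{\bar x_j}\eta_j$ be the outermost subformulas of $\theta$ that begin with $\Diamond$. The induction hypothesis, applied to $\port(\bar x_j)\wedge\eta_j$, gives formulas $\psi_j$ of $\GNF(\gamma)$ that define $[\eta_j]_{\cB_d(A)}$ in every finite $A$.

For a piece $C$, let $C^+$ be its ported structure, \emph{without the colours}, expanded by the relations
\[
S_j=\{\bar e\mid\bar e\text{ is a port tuple and }A\models\psi_j(\pi\bar e)\}.
\]
Some of these may be nullary. The signature of $C^+$ does not depend on $A$. Replacing each $\Diamond_{\bar x_j}\eta_j$ by $S_j(\bar x_j)$ turns $\theta$ into a first-order formula $\theta^0$, and $\cB_d(A),C\models\theta(\bar c)$ is equivalent to $C^+\models\theta^0(\bar c)$.

Let $q\ge1$ bound the rank of $\theta^0$. Take a forest witnessing the tree-depth of $C$, and mark the entries of $\bar c$. Working upwards from the leaves, keep at most $q$ members of each family of sibling subtrees that are isomorphic over their ancestors; treat the roots as siblings too. Each such deletion preserves the $\equiv_q$-class of $(C^+,\bar c)$, since a game of $q$ rounds visits at most $q$ of the isomorphic subtrees. We are left with an induced substructure that contains $\bar c$, whose size is bounded by a computable number $N$ independent of $A$. It is the expansion of a piece in $\cB_d(A)$.

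Consequently, the right-hand side of the statement is equivalent to a finite disjunction. It ranges over the expanded ported structures $L$ with at most $N$ elements and tree-depth at most $d$, in which the $S_j$ consist of port tuples, and over the tuples $\bar c$ with $L\models\theta^0(\bar c)$. The disjunct for $(L,\bar c)$ says that there is a morphism $\pi$ from $L$ to $A$, sending $\bar c$ to $\bar a$, that induces the given relations $S_j$.

To express this, quantify existentially over one variable $y_e$ for each $e\in L$, and assert:
\begin{itemize}
\item the equalities $\bar x=y_{\bar c}$, and all $\sigma$-atoms that are true in $L$;
\item for each port $P$ of $L$: that the variables $y_P$ are distinct and form a guarded set; that the $\sigma$-atoms over $P$ that fail in $L$ also fail for them; and that $\psi_j(y_{\bar e})$ holds or fails, for each tuple $\bar e$ in $P$, according to whether $\bar e\in S_j$.
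\end{itemize}
Negation occurs only in the assertion about a port $P$, where it is applied to formulas with free variables among $y_P$. If $|P|\le1$, this is allowed. Otherwise, guardedness of $y_P$ is a finite disjunction of formulas $\exists\bar z\,R(\bar w)$, where $R\in\gamma$ and $\bar w$ contains all of $y_P$. Moving the negated formulas under these quantifiers makes each of them guarded by $R(\bar w)$.
\end{proof}

\section{Comparing preservation and definability}
\label{sec: main}

\subsection{Changing the system}

In this subsection, $\varphi(\bar x)$ is a first-order formula that is preserved by all covers and by all their sections. We take $\theta$ and $n$ from Theorem \ref{th: locality}.

\begin{lemma}
\label{lem: single piece}
We have $A\models\varphi(\bar a)$ if and only if $\{A\},A\models\theta(\bar a)$.
\end{lemma}

\begin{proof}
Let $G$ be an $n$-realization of $\{A\}$. Each bag is the image of a section $s$ of $\pi:G\to A$, so $\pi$ is a cover. Both $s$ and $\pi$ preserve $\varphi$. Hence $A\models\varphi(\bar a)$ is equivalent to $G\models\varphi(s\bar a)$, and Theorem \ref{th: locality} applies.
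\end{proof}

\begin{lemma}
\label{lem: change}
Let $\cB\subseteq\cB'$ be finite systems over $A$ such that each member of $\cB'$ has a morphism to a member of $\cB$. Let $C\in\cB$.
\begin{enumerate}[label=(\alph*)]
\item $\cB,C\models\theta(\bar c)$ if and only if $\cB',C\models\theta(\bar c)$.
\item If $C'\in\cB'$ and $h:C'\to C$ is a morphism, then $\cB',C'\models\theta(\bar c')$ implies $\cB,C\models\theta(h\bar c')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be an $n$-realization of $\cB$. We use the ported structure $G$ as a new base. Let $\cD$ be the finite system over $G$ consisting of the identity of $G$ and of all morphisms $C'\to G$ over $A$, with $C'\in\cB'$. Let $p:G'\to G$ be an $n$-realization of $\cD$. Every port of $G'$ lies in a copy of $G$, and copies of $G$ are images of sections. So $p$ is a cover.

Substitute the atlas of $G$ into each copy of $G$. By Lemma \ref{lem: substitution}, this makes $G'$ an $n$-acyclic $\cB'$-atlas over $A$. We claim that it is an $n$-realization of $\cB'$. Let $(C',Q)$ be a request at a port $P$, and choose a morphism $f:C'\to C_0$ with $C_0\in\cB$. Some bag of $G$ fulfils the request $(C_0,f(Q))$ at $p(P)$. Composing with $f$, we get a member $C'\to G$ of $\cD$ that sends $Q$ to $p(P)$. So $G'$ has $n$ copies of it at $P$, pairwise $n$-separated by $P$. They remain separated after substitution, which only removes edges. This proves the claim.

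Theorem \ref{th: locality} thus applies to $G$ with the system $\cB$, and to $G'$ with the system $\cB'$. Since the empty port is complete, we may fix a copy of $C$ in $G$. For (a), a copy of $G$ in $G'$ gives a section $s$ that maps it onto a copy of $C$, and $G\models\varphi(\bar c)$ is equivalent to $G'\models\varphi(s\bar c)$. For (b), the composite $C'\to C\to G$ belongs to $\cD$, so it has a copy in $G'$. The map $p$ sends the tuple $\bar c'$ of that copy to $h\bar c'$, and $p$ preserves $\varphi$.
\end{proof}

\begin{proposition}
\label{prop: reduction}
Let $k$ be as in Lemma \ref{lem: rank}, let $m$ be the length of $\bar x$, and let $d=k+m+r+1$. For all finite $A$ and all tuples $\bar a$,
\[
A\models\varphi(\bar a)\quad\Longleftrightarrow\quad \cB_d(A),C\models\theta(\bar c)\ \text{ for some } C\in\cB_d(A) \text{ and some } \bar c \text{ with } \pi\bar c=\bar a.
\]
\end{proposition}

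\begin{proof}
Call a pointed piece $(C,\bar c)$ over $\bar a$ \emph{good} if $\{A,C\},C\models\theta(\bar c)$. We apply Proposition \ref{prop: small member} twice: first to the piece that holds the free variables, and then to the pieces that surround it.

\vspace{0.5em}
\noindent\textbf{The distinguished piece.} The class of good pointed pieces is closed under $\equiv_k$ by Lemma \ref{lem: rank}. Suppose that $(C,\bar c)$ is good and has a morphism to $(C',\bar c')$. Every piece maps to $A$, so Lemma \ref{lem: change}(a) gives $\{A,C,C'\},C\models\theta(\bar c)$. Lemma \ref{lem: change}(b) then shows that $(C',\bar c')$ is good.

By Lemma \ref{lem: single piece}, $(A,\bar a)$ is good exactly when $A\models\varphi(\bar a)$. Every pointed piece maps to $(A,\bar a)$. So, by Proposition \ref{prop: small member}, $A\models\varphi(\bar a)$ holds if and only if there is a good pointed piece of tree-depth at most $d$.

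\vspace{0.5em}
\noindent\textbf{The surrounding pieces.} It remains to prove that a pointed piece $(C,\bar c)$ with $C\in\cB_d(A)$ is good if and only if $\cB_d(A),C\models\theta(\bar c)$. For a piece $X$, let $f(X)$ be the truth value of
\[
\{X,C\},C\models\theta(\bar c).
\]
Thus $f(A)$ says whether $(C,\bar c)$ is good. If there are morphisms $X\to X'$ and $X'\to X$, then $f(X)=f(X')$: by Lemma \ref{lem: change}(a), both can be evaluated in the system $\{X,X',C\}$. If $X\equiv_kX'$, then $f(X)=f(X')$ by Lemma \ref{lem: rank}. Consider the class
\[
\cC=\{\,X\mid f(X+Y)=f(A)\text{ for every piece }Y\,\}.
\]
It contains $A$, since there are morphisms in both directions between $A+Y$ and $A$. It is closed under $\equiv_k$, which is a congruence for disjoint unions. If $X\in\cC$ maps to $X'$, then there are morphisms in both directions between $X'+Y$ and $X+(X'+Y)$, so $X'\in\cC$. By Proposition \ref{prop: small member} for the empty tuple, $\cC$ contains some $X_0\in\cB_d(A)$.

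Choose a finite $\cB_0\subseteq\cB_d(A)$ that contains $C$ and contains, for each subformula $\Diamond_{\bar y}\eta$ of $\theta$, a witness for each tuple in the finite set $[\eta]_{\cB_d(A)}$. By induction on subformulas, any system $\cB$ with $\cB_0\subseteq\cB\subseteq\cB_d(A)$ has $[\eta]_\cB=[\eta]_{\cB_d(A)}$ for all these $\eta$. So it gives $\theta(\bar c)$ the same truth value in $C$ as $\cB_d(A)$ does.

Let $X$ be the disjoint union of $X_0$ and all members of $\cB_0$. It has tree-depth at most $d$, so we may take $\cB=\cB_0\cup\{X\}$. All members of $\cB$ map to $X$. By Lemma \ref{lem: change}(a) for $\{X,C\}\subseteq\cB$, the truth value in question is $f(X)$. This equals $f(A)$, because $X_0\in\cC$.
\end{proof}

\subsection{The characterization}

\begin{theorem}
\label{th: main}
For a first-order $\sigma$-formula $\varphi(\bar x)$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
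\item $\varphi$ is equivalent on finite structures to a formula of $\GNF(\gamma)$;
\item $\varphi$ is preserved by all compatible homomorphisms between finite structures;
\item $\varphi$ is preserved by all covers of finite structures and by all their sections.
\end{enumerate}
Moreover, there is an algorithm that turns any $\varphi$ with these properties into a formula as in (i).
\end{theorem}

\begin{proof}
Lemma \ref{lem: easy direction} gives (i)$\Rightarrow$(ii), and Remark \ref{rem: covers} gives (ii)$\Rightarrow$(iii). Under (iii), Proposition \ref{prop: reduction} shows that $\varphi$ is equivalent on finite structures to the formula $\psi$ that Proposition \ref{prop: definability} associates with $d$ and $\theta$. All of $\theta$, $d$ and $\psi$ are computable from $\varphi$.
\end{proof}

\begin{corollary}
\label{cor: invariance}
A first-order sentence is invariant under guarded-negation (resp. unary-negation) bisimulations between finite structures if and only if it is equivalent on finite structures to a sentence of \textsc{gnfo} (resp. \textsc{unfo}). The same holds for formulas evaluated at guarded tuples.
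\end{corollary}

\begin{proof}
Take $\gamma=\sigma$ (resp. $\gamma=\varnothing$). Suppose that $\varphi(\bar x)$ has the same truth value at any two tuples related by a bisimulation. Then its conjunction with ``$\bar x$ is guarded'' is preserved by compatible homomorphisms, and Theorem \ref{th: main} applies. Conversely, related tuples are mapped to each other by compatible homomorphisms, so Lemma \ref{lem: easy direction} gives invariance. Sentences are the case of the empty tuple.
\end{proof}

Each formula of \textsc{gnfo} or \textsc{unfo} is invariant under bisimulations of some finite width. So the hypothesis of the bounded-width theorems of \cite{tCS13} and \cite{Ott13} holds automatically, for a suitable width, for every first-order sentence that is invariant in the finite.

We finish with an application for which no width is given in advance. Ajtai and Gurevich proved that a positive Datalog query that is first-order definable on finite structures is a union of conjunctive queries \cite{AG94}. Say that a stratified Datalog program has \emph{$\gamma$-guarded negation} if each negated literal either has at most one variable, or has all its variables in a positive $\gamma$-atom of the same rule body. We place no restriction on the positive recursion.

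\begin{corollary}
If a query defined by a stratified Datalog program with $\gamma$-guarded negation is first-order definable on finite structures, then it is definable on finite structures in $\GNF(\gamma)$.
\end{corollary}

\begin{proof}
Each predicate of the program is preserved by all compatible homomorphisms. This follows by induction on the strata and, within a stratum, on the stages of the least fixed point. A negated literal refers to an earlier stratum, an input relation or an equality, and is evaluated at a guarded tuple, so it is treated as in Lemma \ref{lem: easy direction}. Now apply Theorem \ref{th: main}.
\end{proof}

\begin{remark}
The formula $\theta$ in Theorem \ref{th: locality} is found by proof search. So, although our translation is computable, the argument gives no explicit bound on the size of its output.
\end{remark}

\begin{thebibliography}{BBtC18}

\bibitem[AG94]{AG94} M. Ajtai and Y. Gurevich. Datalog vs first-order logic. \emph{Journal of Computer and System Sciences} 49 (1994).

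\bibitem[BBtC18]{BBtC18} V. B\'ar\'any, M. Benedikt and B. ten Cate. Some model theory of guarded negation. \emph{Journal of Symbolic Logic} 83 (2018).

\bibitem[BtCS15]{BtCS15} V. B\'ar\'any, B. ten Cate and L. Segoufin. Guarded negation. \emph{Journal of the ACM} 62 (2015).

\bibitem[vB83]{vB83} J. van Benthem. \emph{Modal Logic and Classical Logic}. Bibliopolis, 1983.

\bibitem[tCS13]{tCS13} B. ten Cate and L. Segoufin. Unary negation. \emph{Logical Methods in Computer Science} 9 (2013).

\bibitem[GH15]{GH15} J. Gajarsk\'y and P. Hlin\v{e}n\'y. Kernelizing MSO properties of trees of fixed height, and some consequences. \emph{Logical Methods in Computer Science} 11 (2015).

\bibitem[Gav74]{Gav74} F. Gavril. The intersection graphs of subtrees in trees are exactly the chordal graphs. \emph{Journal of Combinatorial Theory, Series B} 16 (1974).

\bibitem[JNW96]{JNW96} A. Joyal, M. Nielsen and G. Winskel. Bisimulation from open maps. \emph{Information and Computation} 127 (1996).

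\bibitem[Ott12]{Ott12} M. Otto. Highly acyclic groups, hypergraph covers, and the guarded fragment. \emph{Journal of the ACM} 59 (2012).

\bibitem[Ott13]{Ott13} M. Otto. Expressive completeness through logically tractable models. \emph{Annals of Pure and Applied Logic} 164 (2013).

\bibitem[Ott17]{Ott17} M. Otto. Amalgamation and symmetry: from local to global consistency in the finite. Preprint, arXiv:1709.00031.

\bibitem[Rsn97]{Rsn97} E. Rosen. Modal logic over finite structures. \emph{Journal of Logic, Language and Information} 6 (1997).

\bibitem[Rsm08]{Rsm08} B. Rossman. Homomorphism preservation theorems. \emph{Journal of the ACM} 55 (2008).

\bibitem[Rsm25]{Rsm25} B. Rossman. Equi-rank homomorphism preservation theorem on finite structures. In \emph{Computer Science Logic (CSL 2025)}, LIPIcs, 2025.

\end{thebibliography}

\end{document}
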